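\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A Short Proof of the Structure Theorem for\\ 2D Superintegrable Systems with 1-Parameter Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalnins, Kress, Miller and Post showed that a 2D superintegrable system with a 1-parameter potential and 4 linearly independent second order symmetries has a Killing vector, that its algebra closes at order three with one relation of order four, and that it is St\"ackel equivalent to a system of constant curvature. We give a short, self-contained proof. The Killing vector comes from a $3\times3$ Wronskian, the constant curvature metric from an explicit formula, and the algebra from two divisibility lemmas, which determine the symmetries of every order. We also reprove that 1-parameter systems are restrictions of nondegenerate ones, and obtain the St\"ackel equivalence for systems with only 3 symmetries.
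\end{abstract}

\section{Introduction}

Let ${\cal H}={\cal H}_0+\alpha V$ be a classical Hamiltonian on a 2D complex Riemannian manifold, with kinetic energy ${\cal H}_0$, nonconstant potential $V$ and parameter $\alpha$. A \emph{symmetry} is a polynomial in the momenta that Poisson commutes with $\cal H$, and its degree is its \emph{order}. The system is \emph{second order superintegrable} if it has 3 functionally independent second order symmetries, including $\cal H$. Modulo constants, the number of linearly independent ones is then 3 or 4.

The main theorem of Kalnins, Kress, Miller and Post \cite{KKMPost} concerns systems with 4 such symmetries. It makes three assertions.
\begin{enumerate}
\item There is a first order symmetry $\cal X$, so the second order symmetries have a basis ${\cal H}$, ${\cal X}^2$, ${\cal L}_1$, ${\cal L}_2$.
\item The system is St\"ackel equivalent to one on a space of constant curvature.
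\item The spaces of strictly third and fourth order symmetries have dimensions 4 and at most 9. The algebra generated by ${\cal X}$, ${\cal H}$, ${\cal L}_1$, ${\cal L}_2$ closes at order three, and the generators obey one relation, of order four.
\end{enumerate}
We prove the first two assertions in Section~\ref{sec:four} and the third in Section~\ref{sec:structure}. The companion result of \cite{KKMPost}, that a system with 3 or 4 symmetries is a restriction of a system with nondegenerate (3-parameter) potential, is proved in Section~\ref{sec:three}. That section also gives the St\"ackel equivalence for 3 symmetries, and it is not needed for assertions 1--3. No classification is used, and all calculations can be checked by hand.

An example shows the mechanism behind the third assertion. In coordinates $z,w$ with momenta $p,q$, the Hamiltonian ${\cal H}=pq+\alpha(z+w)$ has the symmetries
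\[
{\cal X}=p-q,\qquad {\cal A}=p^2+2\alpha w,\qquad {\cal C}=q^2+2\alpha z,\qquad
{\cal M}=2{\cal X}(zp-wq)-\alpha(z-w)^2.
\]
A trajectory with ${\cal X}=0$ comes to rest at some instant, and then every odd polynomial in the momenta vanishes. So every odd symmetry is divisible by $\cal X$; for instance $\{{\cal A},{\cal C}\}=-4\alpha{\cal X}$. Over the point $z=w=0$ the symmetries ${\cal A},{\cal H},{\cal C},{\cal M}$ reduce to $p^2,pq,q^2,0$. Thus ${\cal AC}-{\cal H}^2$ and $\cal M$ both vanish on all trajectories through this point, and this forces the second to divide the first. Indeed ${\cal AC}-{\cal H}^2=\alpha{\cal M}$, which is the fourth order relation. Both arguments work in general.

\section{Background}

As in \cite{KKMPost}, the theory is local and all functions are analytic. We work near a generic point, shrinking the domain when necessary so that a nonzero function has no zeros. In null coordinates the metric is a constant multiple of $\lambda(z,w)\,dz\,dw$, and
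\[
{\cal H}=\frac{pq}{\lambda}+V .
\]
We are free to replace $z$ by a function of $z$ and $w$ by a function of $w$, or to interchange them. The curvature is a constant multiple of $(\ln\lambda)_{zw}/\lambda$. Hamilton's equations are
\begin{equation}\label{flow}
\dot z=\frac q\lambda,\qquad \dot w=\frac p\lambda,\qquad
\dot p=-V_z+\frac{\lambda_z}{\lambda^2}pq,\qquad \dot q=-V_w+\frac{\lambda_w}{\lambda^2}pq .
\end{equation}

The parts of a symmetry that are even and odd in the momenta are separately symmetries, and second order symmetries are taken to be even. Symmetries of order zero are constants. We have set $\alpha=1$, which loses nothing: rescaling the momenta restores $\alpha$ and makes each identity homogeneous, with $\alpha$ counted as having order two.

Every even polynomial of degree at most two has the form
\[
{\cal L}=fp^2+gq^2-e{\cal H}+r,
\]
where $f,g,e,r$ are functions of position. By \eqref{flow}, the coefficients of $p^3$ and $q^3$ in $\dot{\cal L}$ vanish exactly when $f=f(z)$ and $g=g(w)$. The other coefficients vanish exactly when
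\[
de=\omega(\lambda),\qquad dr=\omega(\lambda V),\qquad\text{where}\quad
\omega(\mu)=(2g\mu_w+g'\mu)\,dz+(2f\mu_z+f'\mu)\,dw .
\]
The form $\omega(\mu)$ is closed if and only if
\begin{equation}\label{E}
E\mu\equiv\big(2f\mu_{zz}+3f'\mu_z+f''\mu\big)-\big(2g\mu_{ww}+3g'\mu_w+g''\mu\big)=0 .
\end{equation}
Hence the second order symmetries, modulo $1$ and $\cal H$, form the vector space
\[
K=\big\{(f(z),g(w)) : E\lambda=E(\lambda V)=0\big\}.
\]
Superintegrability implies $\dim K\ge2$. The system has 3 or 4 linearly independent second order symmetries according as $\dim K=2$ or $3$.

\section{The St\"ackel transform}\label{sec:stackel}

The definition of $K$ involves only the span of $\lambda$ and $\lambda V$. Any nonzero element $\lambda U$ of this span can therefore serve as the metric, and the Hamiltonian
\[
\tilde{\cal H}=\frac{pq}{\lambda U}+\frac{\alpha V+\beta}{U},\qquad U=c_0+c_1V,
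\]
has a symmetry for each pair in $K$. This is the St\"ackel transform by $U$ \cite{BKM,HGDR}. To prove assertion~2 we must find a metric of constant curvature in the span of $\lambda$ and $\lambda V$.

More generally, let $K_0\subset K$ be spanned by two pairs with $f_1g_2-f_2g_1\ne0$ whose symmetries, together with $\cal H$, are functionally independent. Let $\Pi(K_0)$ be the space of all $\mu$ that satisfy \eqref{E} for both pairs. It contains $\lambda$ and $\lambda V$, and the quotients $\mu/\lambda$ are precisely the potentials compatible with the two Killing tensors. If $\dim\Pi(K_0)=4$ they form a \emph{nondegenerate} potential, with 3 parameters and an additive constant, and the given system is a \emph{restriction} of this nondegenerate system. The St\"ackel transforms of the latter have as metrics all nonzero elements of $\Pi(K_0)$.

\section{Review of earlier work}

Equation \eqref{E} is classical. Koenigs \cite{Koenigs} classified the surfaces with at least 3 second order Killing tensors and found that those with 4 have a Killing vector; Kruglikov \cite{Kruglikov} reproved this with differential invariants. The systems with potential were classified in \cite{KKPM,KKM2,DY}. The St\"ackel equivalence of nondegenerate systems to constant curvature systems is due to \cite{KKM2}.

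The only proof of the 1-parameter structure theorem known to us that avoids the classification is that of \cite{KKMPost}. There the Killing vector is obtained by elimination among nonlinear integrability conditions, and the St\"ackel equivalence from a duality between metrics and symmetries. The bounds 4 and 9 come from prolonging the equations for third and fourth order symmetries, in the latter case to 80 variables. Kalnins and Miller \cite{KM} take the theorem as given and show that the fourth order relation determines the brackets up to a constant. They also verify by inspection that, outside one St\"ackel class, the relation arises by restriction from a nondegenerate system.

We borrow two ideas. In Section~\ref{sec:three}, condition \eqref{div} is an integrability condition of \cite{KKMPost}, rederived in divergence form, and the plan of extracting a Killing vector from it is also theirs. The criterion for nondegeneracy used there is the Liouville equation of \cite{KKM2}. In Section~\ref{sec:structure} we transport the values of a symmetry from one cotangent fibre along trajectories, a device used for geodesic flows by Kruglikov and Matveev \cite{KrM}.

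For polynomial expressions of even symmetries in systems without a linear symmetry, see \cite[Appendix]{DY}. Other routes to algebraic relations among the integrals of a geodesic flow are given in \cite{Matveev,DMPS}.

\section{The equations for a 1-parameter potential}\label{sec:equations}

Suppose $V_zV_w\neq0$. Dividing $E(\lambda V)-VE\lambda=0$ by $3\lambda$ gives the Bertrand--Darboux condition
\begin{equation}\label{BD}
V_z(f'+af)=V_w(g'+bg),\qquad a=\tfrac23\big(\ln(\lambda^2V_z)\big)_z,\qquad b=\tfrac23\big(\ln(\lambda^2V_w)\big)_w .
\end{equation}
Write the common value of the two sides as $V_zV_wu$. Then $f'+af=V_wu$ and $g'+bg=V_zu$. Differentiating the first of these in $w$ and the second in $z$, we obtain the closed linear system
\begin{equation}\label{system}
\begin{aligned}
f_z&=-af+V_wu, &\qquad g_z&=0, &\qquad u_z&=(b_zg-V_{zz}u)/V_z,\\
f_w&=0, & g_w&=-bg+V_zu, & u_w&=(a_wf-V_{ww}u)/V_w .
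\end{aligned}
\end{equation}
So a pair in $K$ is determined by the values of $f,g,u$ at one point. Thus $\dim K\le3$, and if $\dim K=3$ these values are arbitrary.

There remains the \emph{null case} $V_zV_w=0$, say $V=V(z)$. Now \eqref{BD} is replaced by $f'+af=0$, and we claim that the metric is flat. If some pair in $K$ has $f\ne0$, then $a=-f'/f$ is independent of $w$, so $(\ln\lambda)_{zw}=0$. Otherwise $K$ contains independent pairs $(0,g_1)$, $(0,g_2)$. Eliminating $\lambda_{ww}$ between their equations $E\lambda=0$ gives
\[
3(g_1g_2'-g_2g_1')\lambda_w+(g_1g_2''-g_2g_1'')\lambda=0,
\]
and again $(\ln\lambda)_{zw}=0$. We can therefore choose coordinates in which
\begin{equation}\label{null}
{\cal H}=pq+V(z),\qquad\text{with the first order symmetry}\quad {\cal X}=q .
\end{equation}
Here $E\lambda=f''-g''$, so the pairs in $K$ with $f=0$ are the combinations of $(0,1)$ and $(0,w)$. Since $f$ satisfies a first order equation, $\dim K\le3$, with equality exactly when some pair has $f\ne0$.

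\section{1-parameter potentials with 4 independent symmetries}\label{sec:four}

Let $\dim K=3$. In the null case \eqref{null} already provides a first order symmetry and a flat metric, so assume $V_zV_w\ne0$. Call null coordinates \emph{adapted} if both $\lambda$ and $V$ depend only on $x=z+w$. We show that such coordinates exist.

Let $\Delta\neq0$ be the determinant of the three vectors $(f,g,u)$ belonging to a basis of $K$. By Abel's formula its logarithmic derivatives are the traces of the coefficient matrices in \eqref{system}:
\[
(\ln\Delta)_z=-a-(\ln V_z)_z,\qquad (\ln\Delta)_w=-b-(\ln V_w)_w .
\]
In other words, $\Delta^3\lambda^4V_z^5$ is independent of $z$ and $\Delta^3\lambda^4V_w^5$ is independent of $w$. Taking the quotient, we find $V_z/V_w=\eta(w)/\xi(z)$ for some functions $\xi,\eta$. We pass to the coordinates $\int dz/\xi$, $\int dw/\eta$, in which $V_z=V_w$, that is, $V=V(x)$.

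In these coordinates put $\varphi=\frac23\ln(\lambda^2V')$ and $v=V'u$. Then \eqref{system} becomes
\begin{equation}\label{reduced}
f'=v-\varphi_zf,\qquad g'=v-\varphi_wg,\qquad v_z=\varphi_{zw}g,\qquad v_w=\varphi_{zw}f .
\end{equation}
These equations express $E\lambda$ as a linear form in $f,g,v$. Its coefficients must vanish, because the values of $f,g,v$ at a point are arbitrary. The coefficients of $v$ in $f',f'',g',g''$ are $1,-\varphi_z,1,-\varphi_w$, so the coefficient of $v$ in $E\lambda$ is
\[
3(\lambda_z-\lambda_w)-(\varphi_z-\varphi_w)\lambda=\tfrac53(\lambda_z-\lambda_w).
\]
Hence $\lambda=\lambda(x)$. The coordinates are adapted, and ${\cal X}=p-q$ commutes with ${\cal H}_0$ and $V$. This proves the first assertion.

\begin{theorem}\label{thm:killing}
A 2D superintegrable system with nonconstant potential and $4$ linearly independent second order symmetries has a Killing vector $\cal X$ that is a symmetry. Its square can be taken as one of the $4$ symmetries.
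\end{theorem}

Now $\varphi=\varphi(x)$, and \eqref{reduced} also gives the constant curvature metric. The condition $v_{zw}=v_{wz}$ reads $(\varphi'''-\varphi'\varphi'')(f-g)=0$. So $e^{-\varphi}\varphi''$ is constant, which says that $e^\varphi\,dz\,dw$ has constant curvature.

Next, $f'-g'=-\varphi'(f-g)$, and applying $\partial_z+\partial_w$ gives $f''-g''=(\varphi'^2-2\varphi'')(f-g)$. For a function $\mu(x)$ we therefore have
\[
E\mu=(f-g)\big[\,2\mu''-3\varphi'\mu'+(\varphi'^2-2\varphi'')\mu\,\big].
\]
Thus $\lambda$ and $\lambda V$ are a basis for the kernel of the second order operator in brackets. Substitution shows that $e^\varphi$ lies in this kernel, so $e^\varphi=\lambda(c_0+c_1V)$. This proves the second assertion.

\begin{theorem}\label{thm:stackel}
A system as in Theorem~\ref{thm:killing} is St\"ackel equivalent, by a potential $c_0+c_1V$, to a system on a space of constant curvature. In the null case it is already flat. Otherwise the new metric is $(\lambda^2V')^{2/3}dz\,dw$ in adapted coordinates.
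\end{theorem}

\section{Nondegenerate extensions and systems with exactly 3 symmetries}\label{sec:three}

In this section $\dim K$ may be 2 or 3. We make the standing assumption of \cite[Section~2]{KKMPost} that some symmetry can be put in Liouville form, which means that $fg\ne0$ for some pair in $K$. This excludes only the null case with $\dim K=2$, the exceptional flat system E15 of \cite{KKPM}. Indeed, if $V_zV_w\ne0$, then by \eqref{BD} the pairs with $f=0$, and likewise those with $g=0$, span at most one dimension. We seek $K_0\subset K$ with $\dim\Pi(K_0)=4$.

In the null case \eqref{null}, let $K_0$ be spanned by $(0,1)$ and a pair $(f,g)$ with $f\ne0$ and $g'\ne0$. Since $f''=g''$, we have $g'=c_1w+c_0$. The first pair forces $\mu=m(z)w+n(z)$, and the second then gives
\[
2fm''+3f'm'=3c_1m,\qquad 2fn''+3f'n'=3c_0m .
\]
So $\dim\Pi(K_0)=4$. From now on $V_zV_w\ne0$.

\medskip\noindent\emph{The integrability condition.}
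A pair with $fg\ne0$ becomes $(1,1)$ in the coordinates $\int dz/\sqrt f$, $\int dw/\sqrt g$. Let $K_0$ be spanned by $(1,1)$ and an independent pair $(f,g)$. Set
\[
x=z+w,\qquad y=z-w,\qquad h=f-g=e^\sigma,\qquad k=\sigma_{xy}/h,\qquad c=h_{xx}/h=h_{yy}/h .
\]
The two equations \eqref{E} for $\Pi(K_0)$ become
\begin{equation}\label{Pi}
\mu_{xy}=0,\qquad \mu_{xx}+\mu_{yy}+\Lambda=0,\qquad\text{where}\quad \Lambda=3\sigma_x\mu_x+3\sigma_y\mu_y+2c\mu .
\end{equation}
With their consequences $\mu_{xxy}=0$ and $\mu_{xxx}=-\Lambda_x$, they form a closed first order system for $\mu,\mu_x,\mu_y,\mu_{xx}$. Its only Frobenius condition is $\Lambda_{xy}=0$, and by \eqref{Pi}
\[
\Lambda_{xy}=(3\sigma_{xxy}-9\sigma_x\sigma_{xy}+2c_y)\mu_x+(3\sigma_{xyy}-9\sigma_y\sigma_{xy}+2c_x)\mu_y+2(c_{xy}-3c\sigma_{xy})\mu .
\]
From $c=\sigma_{xx}+\sigma_x^2$ and $\sigma_{xy}=hk$ we get $c_y=hk_x+3h_xk$. So the coefficient of $\mu_x$ is $5hk_x$, and $c_{xy}-3c\sigma_{xy}=hk_{xx}+4h_xk_x$. The same holds with $x$ and $y$ interchanged. Therefore
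\[
(h^4k_x)_x=(h^4k_y)_y,\qquad h^3\mu^4\Lambda_{xy}=(\mu^5h^4k_x)_x+(\mu^5h^4k_y)_y .
\]
In particular, \emph{if $k$ is constant then $\dim\Pi(K_0)=4$}. In general, returning to null coordinates, we have
\begin{gather}
k_{zw}+2\sigma_zk_w+2\sigma_wk_z=0,\label{kid}\\
(\mu^5h^4k_z)_z+(\mu^5h^4k_w)_w=0\qquad\text{for all }\mu\in\Pi(K_0).\label{div}
\end{gather}

\medskip\noindent\emph{Making $k$ constant.}
Suppose first that adapted coordinates exist. In them $(1,1)\in K$, and \eqref{BD} gives $2\sigma_x=-a(x)$ for any second pair. So $k=0$. It is therefore enough to show that a nonconstant $k$ produces adapted coordinates.

Let $k$ be nonconstant. Comparing \eqref{div} for $\mu=\lambda$ and $\mu=\lambda V$ gives $k_zV_z+k_wV_w=0$. So there is a function $\rho\ne0$ with
\[
\lambda^5h^4k_w=\rho V_z,\qquad \lambda^5h^4k_z=-\rho V_w .
\]
Equation \eqref{div} for $\mu=\lambda$ now reads $\rho_wV_z=\rho_zV_w$, so $\rho$ is a function of $V$. Condition \eqref{BD} for the two pairs gives $aV_z=bV_w=-(\sigma_zV_z+\sigma_wV_w)$. Hence, by \eqref{kid},
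\[
\big(\ln(h^4k_w)\big)_z=2\sigma_z+2\sigma_w\frac{V_w}{V_z}=-2a .
\]
By the definition of $a$, this says that $(h^4k_w)^3(\lambda^2V_z)^4=\rho^3(V_z/\lambda)^7$ is independent of $z$. Symmetrically, $\rho^3(V_w/\lambda)^7$ is independent of $w$. Thus $T=\int\rho^{3/7}dV$ satisfies $T_z=\lambda\eta(w)$ and $T_w=\lambda\xi(z)$ for some $\xi,\eta$. In the coordinates $\int dz/\xi$, $\int dw/\eta$ these equations become $T_z=T_w=\lambda$. Then $T$, $\lambda$ and $V$ depend only on $z+w$, as required.

\medskip
We have found $K_0$ with $\dim\Pi(K_0)=4$, and must check functional independence. If $\dim K=2$, then $K_0=K$ and this is the hypothesis. If $\dim K=3$, we use \eqref{null} or adapted coordinates. The first pair then belongs to ${\cal X}^2$, and the second can be chosen nonconstant. Its Killing tensor does not commute with $\cal X$, so it is functionally independent of ${\cal H}_0$ and ${\cal X}^2$. This proves the following.

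\begin{theorem}\label{thm:extension}
Let a 2D superintegrable system with nonconstant potential have a symmetry of Liouville form. Then it is a restriction of a system with nondegenerate potential. The second order symmetries of the latter restrict to a $3$-dimensional space of symmetries of the given system.
\end{theorem}

Finally we exhibit a constant curvature metric in $\Pi(K_0)$ when $k$ is constant. If $f'=0$, then $\partial_z$ acts on the 4-dimensional space $\Pi(K_0)$. An eigenvector has the form $e^{\kappa z}n(w)$, and this metric is flat. The case $g'=0$ is the same.

If $f'g'\ne0$, put $P=\sigma_z$, $Q=\sigma_w$ and $\mu=PQ$. The metric $\mu\,dz\,dw=-df\,dg/(f-g)^2$ has constant curvature. Since $h_{zw}=0$, we have $P_w=Q_z=-\mu$, so
\[
\mu_z=Q(P_z-P^2),\qquad \mu_w=P(Q_w-Q^2).
\]
Differentiating $P_z-Q_w=4kh$ gives $P_{zz}=P(P_z-2Q_w+Q^2)$. From this and the symmetric formula for $Q_{ww}$,
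\[
\mu_{zz}=\mu\,(P^2+Q^2-2P_z-2Q_w)=\mu_{ww}.
\]
So \eqref{E} holds for $(1,1)$. For $(f,g)$ the last two displays give
\[
E\mu/h=2\mu_{zz}+3P\mu_z+3Q\mu_w+(P_z+P^2+Q_w+Q^2)\mu=0 .
\]
Hence $\mu\in\Pi(K_0)$. Since all null systems are flat, no system is left out of the next statement.

\begin{theorem}\label{thm:all}
Every 2D second order superintegrable system with a $1$-parameter potential is St\"ackel equivalent to a system on a space of constant curvature. When there are only $3$ symmetries and the space is not already flat, the transforming potential is taken from the nondegenerate extension.
\end{theorem}

The passage to the extension is implicit in \cite{KKMPost}, and it cannot be avoided. For an example, write metrics as $\mu(ds^2+dt^2)$ and take $\lambda=1+s^{-2}$, $\lambda V=s^2+t^2+t^{-2}$, a St\"ackel transform of the Smorodinsky--Winternitz system. The curvature of any nonzero $\lambda(c_0+c_1V)$ tends to $0$ as $s=t\to\infty$. But it tends to $-1/c_1$ as $t\to0$ if $c_1\ne0$, and to $-1/c_0$ as $s\to0$ if $c_1=0$.

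\section{Structure of the algebra for systems with 4 symmetries}\label{sec:structure}

Again let $\dim K=3$. We use adapted coordinates, with ${\cal X}=p-q$, or the coordinates \eqref{null}, with ${\cal X}=q$. In both cases $V_z\ne0$. The even symmetries of order at most two have a basis $1,{\cal H},{\cal X}^2,{\cal L}_1,{\cal L}_2$.

\begin{lemma}\label{lem:X}
A symmetry that vanishes at $p=q=0$ is $\cal X$ times a symmetry. In particular this holds for every odd symmetry.
\end{lemma}

\begin{proof}
The hypersurface ${\cal X}=0$ is invariant under the flow and has coordinates $z,w,p$. Suppose the symmetry does not vanish on it, and let $s(z,w)p^j$ be its lowest term there. By hypothesis $j\ge1$. By \eqref{flow}, its time derivative has the nonzero lowest term $-jV_z\,s\,p^{j-1}$, a contradiction. So $\cal X$ divides the symmetry, and the quotient is a symmetry by the Leibniz rule.
\end{proof}

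Fix a generic point $o$ of the surface. By Section~\ref{sec:equations}, the values of $f$ and $g$ at $o$ are arbitrary, and we can add multiples of $\cal H$ and $1$ to any symmetry. So the 5-dimensional space of even symmetries of order at most two has a basis $1,{\cal A},{\cal B},{\cal C},{\cal M}$ such that
\[
{\cal A}=p^2,\qquad {\cal B}=pq,\qquad {\cal C}=q^2,\qquad {\cal M}=0\qquad\text{on the fibre over }o .
\]

\begin{lemma}\label{lem:M}
An even symmetry $\cal S$ of order at most $2n$ that vanishes on the fibre over $o$ is, over some open subset of the surface, $\cal M$ times an even symmetry of order at most $2n-2$.
\end{lemma}

\begin{proof}
Write ${\cal M}={\cal M}_0+m(z,w)$, with ${\cal M}_0$ a quadratic form in the momenta. If $m$ were identically zero, two applications of Lemma~\ref{lem:X} would make $\cal M$ a nonzero constant multiple of ${\cal X}^2$, which does not vanish on the fibre over $o$. So $m\not\equiv0$.

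Both $\cal S$ and $\cal M$ vanish on all trajectories that start over $o$. The trajectory with initial momentum $(p,q)$ has position
\[
o+t\,(q,p)/\lambda(o)+O(t^2)
\]
at time $t$. For $(p,q)\neq(0,0)$ and small $t\ne0$, these trajectories therefore sweep out a 3-dimensional submanifold of phase space whose projection to the surface has rank two. Consequently, over each point of some open set, $\cal S$ and $\cal M$ vanish on a common arc in the $(p,q)$-plane. We may assume $m\ne0$ on this open set.

Over such a point the conic ${\cal M}_0+m=0$ is either irreducible or a pair of distinct lines exchanged by $(p,q)\mapsto(-p,-q)$. Since $\cal S$ is even, it vanishes on the whole conic, and so it is divisible by $\cal M$. The quotient has analytic coefficients because $m\ne0$, and it is a symmetry by the Leibniz rule.
\end{proof}

\begin{theorem}\label{thm:algebra}
Consider a 2D superintegrable system with nonconstant potential and $4$ linearly independent second order symmetries.
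\begin{enumerate}
\item[(i)] Every even symmetry of order at most $2n$ is a polynomial of degree at most $n$ in ${\cal H}$, ${\cal X}^2$, ${\cal L}_1$, ${\cal L}_2$. Every odd symmetry of order at most $2n+1$ is $\cal X$ times such a polynomial.
\item[(ii)] These $4$ generators obey an irreducible relation of degree two, hence of order four. Every polynomial relation among them is a multiple of it.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use induction on $n$, for symmetries over any connected open subset of the domain. The case $n=0$ is clear. Let $\cal S$ be even of order at most $2n$, and choose $o$ in its domain. On the fibre over $o$ we have ${\cal S}=F(p^2,pq,q^2)$ for some polynomial $F$ of degree at most $n$. By Lemma~\ref{lem:M},
\[
{\cal S}=F({\cal A},{\cal B},{\cal C})+{\cal M}{\cal S}'
\]
over an open set, and the induction hypothesis applies to ${\cal S}'$. The resulting identity extends to the domain of $\cal S$ by analyticity. The odd case follows from Lemma~\ref{lem:X}.

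(ii) The symmetry ${\cal AC}-{\cal B}^2$ vanishes on the fibre over $o$. By Lemma~\ref{lem:M} and (i),
\begin{equation}\label{casimir}
{\cal AC}-{\cal B}^2-{\cal MN}=0,
\end{equation}
where $\cal N$ is a linear combination of $1,{\cal A},{\cal B},{\cal C},{\cal M}$. Regard the left side as a polynomial in four indeterminates ${\cal A},{\cal B},{\cal C},{\cal M}$, which differ from the generators by an affine change of variables. It has degree two, and it is irreducible because setting ${\cal M}=0$ leaves the irreducible quadratic ${\cal AC}-{\cal B}^2$. The ideal of all relations is prime. It has height at most one, since three of the symmetries are functionally independent. So it is generated by \eqref{casimir}.
\end{proof}

\begin{corollary}
Modulo symmetries of lower order, the symmetries of order $2n$ and those of order $2n+1$ each form a space of dimension $(n+1)^2$. In particular the dimensions at orders three and four are $4$ and $9$. The algebra closes at order three:
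\[
\{{\cal X},{\cal L}_j\}\in\operatorname{span}\big(\alpha,{\cal H},{\cal X}^2,{\cal L}_1,{\cal L}_2\big),\qquad
\{{\cal L}_1,{\cal L}_2\}\in{\cal X}\cdot\operatorname{span}\big(\alpha,{\cal H},{\cal X}^2,{\cal L}_1,{\cal L}_2\big).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:algebra}, the even symmetries of order at most $2n$ form a space of dimension $\binom{n+4}{4}-\binom{n+2}{4}$. This exceeds the value for $n-1$ by $(n+1)^2$. Multiplication by $\cal X$ is a bijection from the even symmetries to the odd ones. Finally, $\{{\cal X},{\cal L}_j\}$ is an even symmetry of order at most two and $\{{\cal L}_1,{\cal L}_2\}$ is an odd symmetry of order at most three. Apply (i) with $n=1$ and restore $\alpha$.
\end{proof}

This completes the proof of the third assertion.

\section{Discussion and outlook}

For systems with 4 symmetries, the first order symmetry and the constant curvature metric both come from the linear system \eqref{system}. Once $\cal X$ is known, the differential equations for higher order symmetries are never needed. Closure at order three expresses the vanishing of odd symmetries on trajectories that come to rest. The fourth order relation is the identity $p^2q^2=(pq)^2$, carried from one fibre along the flow. The same two facts show that no new generator appears at any order.

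We have treated only classical systems. The potential must be nonconstant, both in \eqref{BD} and in Lemma~\ref{lem:X}, so the argument does not replace Koenigs' classification of free systems. In dimension $n$, the trajectories through a point fill a set of codimension $n-1$ in phase space. An analogue of Lemma~\ref{lem:M} for $n>2$ would therefore involve an ideal with several generators, and it would be interesting to know whether it explains the relations found for 3D systems.

\end{document}
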